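\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathcal F}
\newcommand{\Eq}{\mathcal E}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Equilibria of Designers in Parallel Contests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the equilibria among designers in the parallel contest model of Deng, Li, Li and Qi, where each designer divides a budget into rank-based prizes and each contestant enters one contest. We begin with their generalized model. If every designer's value for a contestant is convex in the contestant's quantile, a pure equilibrium exists, for any number of designers and any budgets. Under strict convexity every equilibrium is pure, and we describe all equilibria by one equation per designer. When the designers share a value function, a pure equilibrium exists if and only if this function is convex or a threshold. The pure equilibrium is then unique, and it pays every contestant in proportion to her value. For arbitrary values, mixed equilibria exist, and all of them approach competitive market prices as the designers become small. Finally, equilibria of the original model converge to those of the generalized model as the number of contestants grows.
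\end{abstract}

\section{Introduction}

Crowdsourcing platforms, sports tournaments and research funders draw their entrants from a common pool. An organizer who moves money towards first place attracts stronger entrants but fewer of them, and how well this works depends on what her rivals offer. A basic question about such markets is which prize structures result when all organizers respond to each other.

Deng, Li, Li and Qi \cite{DLLQ22} give a model for this question. Designers announce rank-based prizes subject to budgets. Contestants with private skills then pick one contest each, and a designer receives the total value of her entrants. That paper characterizes the behavior of the contestants and studies the problem of a single designer: her best response is NP-hard to compute but admits an FPTAS, and she can secure a constant fraction of her budget share of the total value. It leaves the equilibria of the designers as an open problem. Later work \cite{DLLQ25} finds such equilibria, among designers who value entrants, when all of them count the contestants above one common threshold.

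The general problem has two obstacles. Payoffs jump when a designer slightly outbids a rival, and they are not concave in the prizes. We show that the outcome is governed by the convexity of the value of a contestant as a function of her quantile. Convexity says that the distribution of values has a non-increasing density on $(0,\infty)$: better contestants are rarer.

\subsection{Main Contributions}

There are $m\ge2$ designers. Designer $j$ has budget $t_j$ and values a contestant of quantile $q$ at $v_j(q)$. The first three results concern the generalized model of \cite{DLLQ22}, and the last one returns to the original model with $n$ contestants.
\begin{itemize}
\item \textbf{Convex values.} If all $v_j$ are convex, a pure equilibrium exists. If they are strictly convex, no designer randomizes in any equilibrium, and the equilibria correspond one-to-one to the solutions of $m$ equations in $m$ unknowns (Theorem~\ref{thm:convex}). The designers may have different budgets and different value functions.
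\item \textbf{The exact condition for a common value.} If all designers have the value function $v$, a pure equilibrium exists if and only if $v$ is convex or a threshold (Theorem~\ref{thm:common}). The only pure equilibrium offers the contestant of rank $h$ in contest $j$ the prize
\[
x_j^*(h)=\frac{T}{K}\,v\Big(\frac{T}{t_j}\,h\Big),\qquad T=\sum_k t_k,\quad K=\int_0^1v .
\]
Every contestant is paid in proportion to her value, even with two designers. For strictly convex $v$ this is also the only coarse correlated equilibrium.
\item \textbf{Arbitrary values.} Mixed equilibria always exist (Theorem~\ref{thm:exist}). If no designer holds more than a share $p$ of the money, the prizes of every equilibrium are within $O(p^{1/3}\log(1/p))$ of approximate market clearing prices, and the Nash welfare is optimal up to the same error (Theorem~\ref{thm:large}). The constant depends only on $\max_j v_j(0)/\int v_j$.
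\item \textbf{Finitely many contestants.} As $n\to\infty$, every limit of equilibria of the original model is an equilibrium of the generalized model. For a common value, pure $\epsilon$-equilibria with $\epsilon\to0$ exist if and only if $v$ is convex or a threshold (Theorem~\ref{thm:finite}).
\end{itemize}

The main technical step is to describe a strategy by the number of prizes above each level, and to account for the value that the rivals obtain. This quantity is convex in the designer's strategy when $v_j$ is convex. The resulting optimality conditions form a system of complementarity conditions along the quantile axis, for which we find a Lyapunov function. For the converse we compute the second variation of the payoff under reparametrizations of the ranks, which needs no smoothness of $v$.

\subsection{Related Works}

\subsubsection{Multiple Parallel Contests}
From \cite{DLLQ22} we take the model, the description of the contestants' equilibria, the merging of rivals and the method of horizontal stretching. The paper \cite{DLLQ25} adds costly effort. It shows that winner-take-all is dominant for a range of effort objectives and computes an equilibrium for a common threshold. It also shows that effort does not change the contestants' choice of contest, so our results for finite $n$ apply in that model to designers who value entrants. Competition among designers in other models is studied by Azmat and M\"oller \cite{AM09}, Lavi and Shiran-Shvarzbard \cite{LS20}, and Deng et al.\ \cite{DGLLL23,DGLLQ24}.

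\subsubsection{Competition for Talent}
The closest work outside contest theory is by Damiano, Li and Suen \cite{DLS12}. They solve a game in which two organizations of fixed size distribute resources by rank among agents who also care about their peers. We have no peer effect and no fixed sizes, and we allow any number of designers with different objectives. Bulow and Levin \cite{BL06} study firms that post wages before they are matched with ranked workers.

\subsubsection{Related Techniques}
Bounding a deviation by a linear function of its cost is the standard argument for General Lotto games \cite{BC80,M93,H08}. Convexity plays a role here similar to the monotonicity condition of Krishna and Morgan \cite{KM97} for all-pay auctions. Our formula for market shares has the form of the equilibrium of an asymmetric lottery contest \cite{HR89}. Existence of mixed equilibria is an application of Simon and Zame \cite{SZ90}, and ties are removed in the spirit of Jackson and Swinkels \cite{JS05}. The competitive benchmark is the market of Eisenberg and Gale \cite{EG59}.

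\subsection{RoadMap}
Section~\ref{sec:model} sets up the model and Section~\ref{sec:exist} establishes existence. Sections~\ref{sec:convex}, \ref{sec:common} and~\ref{sec:large} treat convex values, a common value and arbitrary values. Section~\ref{sec:finite} returns to finitely many contestants, and Section~\ref{sec:concl} concludes. Proofs that do not appear in the main text are in the appendix.

\section{Model and Preliminary}\label{sec:model}

There are $m\ge 2$ designers and $n$ contestants. The contestants have independent private quantiles, uniform on $[0,1]$, and a lower quantile means a higher skill. Designer $j$ has an average budget $t_j>0$. Put $T=\sum_jt_j$ and $p_j=t_j/T$.

Her value function $v_j$ is bounded, non-negative and non-increasing, with $K_j=\int_0^1v_j>0$. Without changing any payoff, we take $v_j$ right-continuous and \emph{equal to zero on $[1,\infty)$}. Then $v_j(q)=\omega_j((q,\infty))$ for a finite measure $\omega_j$ on $(0,1]$.

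\begin{definition}[Classes of Values]
A value function $v$ is \emph{convex} if it is convex on $[0,\infty)$, that is, convex on $[0,1)$ with $v(1-0)=0$. It is \emph{strictly convex} if it is also strictly convex on $[0,1]$. It is a \emph{threshold} if $v=a\mathbf 1_{[0,\theta)}$ for some $a>0$ and $\theta\in(0,1]$.
\end{definition}
For convex $v_j$, let $\rho_j$ be minus its right derivative. This function is non-increasing and $v_j(q)=\int_q^1\rho_j$. If $v_j$ is strictly convex, then $\rho_j>0$ on $(0,1)$. Values drawn uniformly from $[0,1]$ give a convex $v$. Exponential or half-normal values, conditioned on an interval $[0,M]$, give a strictly convex $v$.

\paragraph{Strategies.}
In the \emph{original model} $\G_n$, designer $j$ chooses prizes $w_{j1}\ge\dots\ge w_{jn}\ge0$ with sum at most $nt_j$, and awards them to her entrants in order of skill. If each other contestant enters contest $j$ and outranks a given entrant with probability $h$, that entrant expects
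\begin{equation}\label{eq:bern}
x_j(h)=\sum_{k=1}^nw_{jk}\binom{n-1}{k-1}h^{k-1}(1-h)^{n-k},\qquad \int_0^1x_j=\frac1n\sum_kw_{jk}.
\end{equation}
In the \emph{generalized model} $\G$, she may choose any $x_j$ in
\[
\F_{t_j}=\Big\{x:[0,1)\to[0,\infty]\text{ non-increasing and right-continuous}:\ \int_0^1x\le t_j\Big\}.
\]
We set $x_j=0$ on $[1,\infty)$. We allow $x_j(0)=\infty$ so that $\F_{t_j}$ is compact under convergence in measure. For monotone functions this is the same as convergence at the continuity points in $(0,1)$.

We view $x_j$ as a list of \emph{slots} $h\in[0,1)$, where slot $h$ carries the prize $x_j(h)$. Let
\[
y_j(s)=|\{h\in[0,1):x_j(h)\ge s\}|,\qquad\text{so that } y_j(0)=1,\quad \int_0^\infty y_j=\int_0^1x_j .
\]
For a set $S$ of designers put $y_S=\sum_{j\in S}y_j$. The \emph{merged list} $x_S$ is the right-continuous non-increasing function on $[0,\infty)$ with $|\{x_S\ge s\}|=y_S(s)$ for $s>0$. We write $-j$ for $[m]\setminus\{j\}$. The \emph{market prize} is $P=x_{[m]}$.

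\paragraph{Contestants.}
A contestant of quantile $q$ enters contest $j$ with probability $\pi_j(q)$. The cumulative behavior is $H_j(q)=\int_0^q\pi_j$, and $H_S=\sum_{j\in S}H_j$. It is an equilibrium of the contestants if, for almost every $q$, $\pi_j(q)>0$ only when $j$ maximizes $x_j(H_j(q))$. Let $\Eq(x)$ be the set of these $H$ for the profile $x=(x_1,\dots,x_m)$. Designer $j$ receives, per contestant,
\[
R_j(H)=\int_0^1v_j\,dH_j=\int H_j\,d\omega_j .
\]
The next lemma restates Theorem~2 and Propositions~2 and~3 of \cite{DLLQ22}. It says that contestants fill the slots from the highest prize down.

\begin{lemma}\label{lem:fill}
A cumulative behavior $H$ lies in $\Eq(x)$ if and only if
\begin{equation}\label{eq:C}
x_k(H_k(q))\le x_j(h)\qquad\text{for all }j,k,q\text{ and all }h<H_j(q).
\end{equation}
Let $\emptyset\ne S\subsetneq[m]$ and $H\in\Eq(x)$. Then $x_S(H_S(q))=P(q)$ for $dH_S$-almost every $q$. Almost every slot $h$ of $x_S$ goes to a quantile between
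\[
h+y_{S^c}(x_S(h)+0)\qquad\text{and}\qquad h+y_{S^c}(x_S(h)),
\]
where a quantile of at least $1$ means that the slot stays empty. Breaking ties against $S$ gives an element of $\Eq(x)$ that attains the upper bound and minimizes $H_S$ pointwise.
\end{lemma}
Apply the lemma with $S=\{j\}$ and with $S=-j$. The worst and the best payoff of designer $j$ over $\Eq(x)$ are then
\begin{align}
W_j(x)&=\int_0^1v_j\big(h+y_{-j}(x_j(h))\big)\,dh,\label{eq:W}\\
B_j(x)&=K_j-\int_0^1v_j\big(g+y_j(x_{-j}(g))\big)\,dg.\label{eq:B}
\end{align}

\paragraph{Designers.}
Let $\Gamma(x)=\{(R_1(H),\dots,R_m(H)):H\in\Eq(x)\}$.

\begin{definition}[Equilibrium of Designers]
An \emph{equilibrium} of $\G$ or $\G_n$ is a mixed Nash equilibrium of the game with payoffs $u(x)$, for some Borel selection $u(x)\in\Gamma(x)$. It is \emph{pure} if no designer randomizes. In an \emph{$\epsilon$-equilibrium}, no designer can gain more than $\epsilon$ by deviating.
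\end{definition}
This is subgame perfection with symmetric play by the contestants. The selection $u$ records how they break ties.

\section{Existence of Equilibria}\label{sec:exist}

This section holds for arbitrary values. Payoffs are discontinuous, but the set of possible payoffs behaves well.

\begin{lemma}\label{lem:closed}
The graphs of $\Eq$ (with uniform convergence of $H$) and of $\Gamma$ are compact, and their values are non-empty and convex. In particular $B_j$ is upper semicontinuous and $W_j$ is lower semicontinuous.
\end{lemma}

Simon and Zame \cite{SZ90} prove the following. Suppose finitely many players have compact metric strategy spaces, and the payoff correspondence is bounded and upper hemicontinuous with non-empty, convex, compact values. Then some Borel selection from it has a mixed Nash equilibrium. The strategy spaces of $\G_n$ are compact subsets of those of $\G$, so Lemma~\ref{lem:closed} gives:

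\begin{theorem}\label{thm:exist}
For arbitrary values and budgets, $\G$ and every $\G_n$ have an equilibrium.
\end{theorem}

In $\G$ a designer can win all ties at a negligible cost, so the choice of $u$ can be removed from the equilibrium conditions. Consider a random profile $X$ and a random vector $r\in\Gamma(X)$ such that
\begin{equation}\label{eq:star}
\E r_j\ge \E W_j(x_j',X_{-j})\qquad\text{for all $j$ and all }x_j'\in\F_{t_j}.
\end{equation}
We call such a pair a \emph{coarse correlated equilibrium}. Every equilibrium of $\G$ gives one, with $r=u(X)$.

\begin{lemma}\label{lem:crit}
Suppose \eqref{eq:star} holds and $X_1,\dots,X_m$ are independent. Then, almost surely, $r_j=B_j(X)$ and $X_j$ maximizes $x_j'\mapsto\E B_j(x_j',X_{-j})$. Moreover, the law of $X$ is an equilibrium of $\G$ with payoffs $\E r$.
\end{lemma}

\section{Equilibria under Convex Values}\label{sec:convex}

Suppose designer $j$ inserts a small mass of slots at quantile $q$. She pays $P(q)$ per unit, and she pushes every rival slot behind $q$ to a slightly weaker contestant. Measured by $v_j$, the rivals lose $\int_q^1\rho_j(1-\pi_j)$ per unit, and their loss is her gain. If $\lambda_j$ is her marginal value of money, she should be present only where this gain covers $\lambda_jP(q)$.

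\begin{definition}[Split]\label{def:split}
Let the values be convex and $\lambda\in(0,\infty)^m$. For a measurable map $\pi$ from $[0,1]$ to the probability vectors on $[m]$, put
\[
\phi_j(q)=\frac1{\lambda_j}\int_q^1\rho_j(u)\,(1-\pi_j(u))\,du,\qquad P_\lambda(q)=\max_j\phi_j(q).
\]
We call $\pi$ a \emph{$\lambda$-split} if, for almost every $q$, $\pi_j(q)>0$ implies $\phi_j(q)=P_\lambda(q)$. It generates the profile $x^\lambda$ given by
\[
x_j^\lambda(H_j(q))=P_\lambda(q)\ \text{ for $dH_j$-almost every }q,\qquad x_j^\lambda=0\ \text{ on }[H_j(1),\infty).
\]
The cost of this profile to designer $j$ is $C_j(\lambda)=\int_0^1P_\lambda\pi_j$.
\end{definition}

A split is built by sweeping from the weakest contestant to the strongest, always giving the next contestants to a designer with the largest $\phi_j$.

\begin{proposition}\label{prop:split}
Let the values be strictly convex. For every $\lambda$ there is exactly one $\lambda$-split, up to null sets. The set $A(q)=\{j:\phi_j(q)=P_\lambda(q)\}$ always has at least two elements, and for almost every $q$,
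\begin{equation}\label{eq:shares}
-P_\lambda'(q)=\frac{|A(q)|-1}{\sum_{k\in A(q)}\lambda_k/\rho_k(q)},\qquad
\pi_j(q)=1+\frac{\lambda_jP_\lambda'(q)}{\rho_j(q)}\quad(j\in A(q)).
\end{equation}
\end{proposition}

\begin{theorem}\label{thm:convex}
Let $m\ge2$ and the budgets be arbitrary.
\begin{enumerate}
\item If all values are convex, $\G$ has a pure equilibrium. Moreover, any $\lambda$-split with $C_j(\lambda)=t_j$ for all $j$ generates one.
\item If all values are strictly convex, every equilibrium of $\G$ is pure, and $\lambda\mapsto x^\lambda$ is a bijection from the solutions of
\[
C_j(\lambda)=t_j\qquad(j=1,\dots,m)
\]
onto the set of equilibria.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof sketch.} By \eqref{eq:B}, a designer with a convex value maximizes a concave function of $y_j$ under a linear budget constraint. Under strict convexity we show that her best response to any mixed profile is unique, so the equilibrium of Theorem~\ref{thm:exist} is pure. The Lagrange conditions of the $m$ concave programs are those of Definition~\ref{def:split}. Existence for convex values follows by a limit.

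\medskip
By \eqref{eq:shares}, under strictly convex values the market prize decreases continuously and strictly to zero. So no designer offers a block of equal positive prizes. With two designers we always have $A(q)=\{1,2\}$, and
\begin{equation}\label{eq:two}
\pi_1=\frac{\lambda_2\rho_1}{\lambda_2\rho_1+\lambda_1\rho_2},\qquad
P_\lambda(q)=\int_q^1\frac{\rho_1\rho_2}{\lambda_2\rho_1+\lambda_1\rho_2}.
\end{equation}
Scaling $\lambda$ only rescales the prizes, so one equation in $\lambda_2/\lambda_1$ remains. It can have several roots.

\begin{example}
Let $\rho_2=1$ on $[0,1)$, and let $\rho_1$ be $10^4$ on $[0,\frac12)$ and $1$ on $[\frac12,1)$. Formula \eqref{eq:two} gives a split. With $\tau=\lambda_2/\lambda_1$, the share $\pi_1$ equals $a=10^4\tau/(10^4\tau+1)$ on the first half and $b=\tau/(\tau+1)$ on the second. Since $-P_\lambda'=\pi_1/\lambda_2$, integration by parts gives
\[
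\frac{C_1}{C_1+C_2}=\frac{(a+b)^2}{a+3b}.
\]
This ratio tends to $0$ as $\tau\to0$, exceeds $0.98$ at $\tau=0.01$, is below $0.9$ at $\tau=1$, and tends to $1$ as $\tau\to\infty$. Hence there are at least three pure equilibria when $p_1=0.95$.
\end{example}

\section{Equilibria under a Common Value}\label{sec:common}

Now let $v_j=v$ for all $j$, and drop the index from $K$, $\omega$ and $\rho$. The payoffs always sum to $K$. Put $c=T/K$ and
\[
x_j^*(h)=c\,v(h/p_j).
\]
This strategy costs exactly $t_j$. The merged list of a set $S$ is $x_S^*(h)=c\,v(h/p_S)$, where $p_S=\sum_{j\in S}p_j$. In particular the market prize is $P=cv$.

\begin{theorem}\label{thm:common}
For any $m\ge2$ and any budgets, $\G$ has a pure equilibrium if and only if $v$ is convex or a threshold. In that case $x^*$ is the only pure equilibrium, and designer $j$ receives $p_jK$. If $v$ is strictly convex, every coarse correlated equilibrium has $X=x^*$ almost surely.
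\end{theorem}

Thus the condition does not depend on the number of designers or on their budgets. There is a pure equilibrium for $v=1-q$, and none for $v=1-q^2$ or $v=2-q$. The theorem also shows that the class of convex values in Theorem~\ref{thm:convex} cannot be enlarged by any function other than a threshold.

The positive half of the theorem rests on the following guarantee.

\begin{lemma}\label{lem:guar}
Let $v$ be convex or a threshold, and let $\emptyset\ne S\subsetneq[m]$. If the designers in $S$ play $x^*$, their total payoff is at least $p_SK$, whatever the others do and however ties are broken. If $v$ is strictly convex, equality requires $x_{S^c}=x^*_{S^c}$.
\end{lemma}
\begin{proof}
Write $p=p_S$ and $y=y_{S^c}$, so that $\int_0^\infty y\le(1-p)T$. By Lemma~\ref{lem:fill} and the substitution $h=pq$, the total payoff of $S$ is at least
\[
p\int_0^1v\big(pq+y(cv(q))\big)\,dq .
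\]
Let $v$ be convex. By the tangent inequality at $q$, the integrand is at least
\[
v(q)-\rho(q)\big(y(cv(q))-(1-p)q\big).
\]
We have $\int_0^1q\rho(q)\,dq=K$ and
\[
\int_0^1\rho(q)\,y(cv(q))\,dq=\frac1c\int_0^{cv(0)}y(s)\,ds\le(1-p)K .
\]
This gives the bound $pK$. Under strict convexity, equality forces $y(cv(q))=(1-p)q$ for almost every $q\in(0,1)$. This uses the whole budget $(1-p)T$, so $y$ vanishes above $cv(0)$ and $x_{S^c}=x^*_{S^c}$.

If $v=a\mathbf 1_{[0,\theta)}$, then for $q<\theta$ we have $cv(q)=T/\theta$ and $y(T/\theta)\le(1-p)\theta$. So $pq+y(cv(q))<\theta$, and the bound is $pa\theta=pK$.
\qed
\end{proof}

Applied to the complement of a coalition, the lemma shows that no coalition can raise its total payoff by leaving $x^*$, even if it pools its budgets.

For the negative half, we let a designer copy the merged list of her rivals and then distort its ranks slightly. The first variation of her payoff forces the prizes to be proportional to $v$. The second variation then forces $v$ to be convex, unless $\omega$ is a single atom.

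\section{Equilibria under Arbitrary Values}\label{sec:large}

Without convexity the designers may have to randomize. We show that the prizes are nevertheless predictable when each designer is small. Let
\[
p=\max_jp_j,\qquad L=\max_j\frac{v_j(0)}{K_j},\qquad\delta=p^{1/3},
\]
\[
\eta=3\delta\ln\frac{8eL^2}{3\delta},\qquad \epsilon=\frac{\eta+\delta}{1-\delta}.
\]
For $p\le1/2$ we have $\epsilon=O(p^{1/3}\log(L/p))$.

\begin{theorem}\label{thm:large}
Let the values be arbitrary. In any equilibrium of $\G$ the payoffs $U_j$ are positive, and the price function $\hat P(q)=\max_jt_jv_j(q)/U_j$ satisfies
\[
T\le\int_0^1\hat P\le(1+\epsilon)T,\qquad \E\int_0^1|P-\hat P|\le2\epsilon T .
\]
Every cumulative behavior $H'$ satisfies $\sum_jp_jR_j(H')/U_j\le1+\epsilon$. If the values are common, then $\E\int_0^1|P-cv|\le3\epsilon T$.
\end{theorem}

At the prices $\hat P$, no designer could buy more value than $U_j$ with her budget, and the total price of the contestants matches the total money up to a factor $1+\epsilon$. So $\hat P$ is an approximate market clearing price in the sense of \cite{EG59}. By the inequality of arithmetic and geometric means, the Nash welfare $\prod_jU_j^{p_j}$ is within a factor $1+\epsilon$ of the best that any assignment of contestants achieves.

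\section{Finitely Many Contestants}\label{sec:finite}

For $x\in\F_t$, let $x^{[n]}$ be the strategy \eqref{eq:bern} with the prizes
\[
w_k=n\int_{(k-1)/n}^{k/n}x(h)\,dh .
\]
These prizes are non-increasing and cost exactly as much as $x$. The function $x^{[n]}$ is a Kantorovich polynomial of $x$, and $x^{[n]}\to x$ in $L^1$ for every integrable $x$ \cite{L53}.

\begin{theorem}\label{thm:finite}
Fix the values and the budgets.
\begin{enumerate}
\item Take any sequence of $\epsilon_n$-equilibria of $\G_n$ with $n\to\infty$ and $\epsilon_n\to0$. Some subsequence converges weakly to an equilibrium of $\G$, and the payoffs converge along it.
\item If all values are convex, $\G_n$ has a pure $\epsilon_n$-equilibrium with $\epsilon_n\to0$.
\item Let the value $v$ be common. If it is convex or a threshold, the prizes
\[
w_{jk}=\frac{nT}{K}\int_{(k-1)/n}^{k/n}v(h/p_j)\,dh
\]
form an $\epsilon_n$-equilibrium with $\epsilon_n\to0$. Otherwise there is $\epsilon>0$ such that $\G_n$ has no pure $\epsilon$-equilibrium for any large $n$. If $v$ is strictly convex, every sequence of equilibria of $\G_n$ converges in probability to $x^*$.
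\end{enumerate}
\end{theorem}

\section{Conclusions and Future Works}\label{sec:concl}

We have determined all equilibria of the designers under strictly convex values, and the exact condition for a pure equilibrium under a common value. For arbitrary values we have shown that equilibria exist and become competitive as the designers become small.

Three questions remain. First, for a few designers with non-convex values we do not describe the mixed equilibria. Second, our description of the original model is asymptotic in $n$, and we do not know when $\G_n$ has an exact pure equilibrium. Third, the complexity of solving the equations $C_j(\lambda)=t_j$ for many designers is open.

\appendix
\section*{Appendix}

\section{Missing Proofs in Sections \ref{sec:model} and \ref{sec:exist}}

\subsection{Proof of Lemma \ref{lem:fill}}
\begin{proof}
Let $H\in\Eq(x)$ and $h<H_j(q)$. There is a set of positive measure of $q'<q$ with $\pi_j(q')>0$ and $H_j(q')>h$. For almost every such $q'$,
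\[
x_j(h)\ge x_j(H_j(q'))\ge x_k(H_k(q'))\ge x_k(H_k(q)).
\]
Conversely, assume \eqref{eq:C} and $H_j'(q)>0$. For $q'>q$ we have $H_j(q)<H_j(q')$, hence $x_k(H_k(q'))\le x_j(H_j(q))$. Let $q'\downarrow q$ and use right-continuity.

Condition \eqref{eq:C} says that the first $q$ contestants occupy slots of total measure $q$ whose prizes are at least those of all other slots. So the prizes are handed out in the order of $P$, and those of $S$ in the order of $x_S$. Ahead of slot $h$ of $x_S$ there are a mass $h$ of slots of $S$, all outside slots with a higher prize, and no outside slot with a lower prize. This gives the two bounds.

Sorting all slots by prize, with those of $S$ last within each prize level, satisfies \eqref{eq:C} and attains the upper bound. Since $H_S(q)$ is the measure of the slots of $S$ that go to quantiles below $q$, this order minimizes $H_S$.
\qed
\end{proof}

\subsection{Proof of Lemma \ref{lem:closed}}
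\begin{proof}
Every $x\in\F_t$ satisfies $x(h)\le t/h$, so $\F_t$ is compact by Helly's theorem and Fatou's lemma. Cumulative behaviors are $1$-Lipschitz and form a compact set, on which $R_j$ is linear and continuous. It therefore suffices to show that $\Eq$ has convex values and a closed graph. Its values are non-empty by Lemma~\ref{lem:fill}.

For fixed $q$, condition \eqref{eq:C} says that $(H_j(q))_j$ maximizes the concave function $\sum_j\int_0^{h_j}x_j$ over $h_j\ge0$ with $\sum_jh_j=q$. Hence $\Eq(x)$ is convex.

Let $x^i\to x$ and $H^i\to H$ with $H^i\in\Eq(x^i)$, and let $h<H_j(q)$. Choose a continuity point $h'\in(h,H_j(q))$ of $x_j$ and a continuity point $g>H_k(q)$ of $x_k$, with $g\ne1$. For large $i$,
\[
x_k^i(g)\le x^i_k(H^i_k(q))\le x_j^i(h').
\]
So $x_k(g)\le x_j(h')\le x_j(h)$. Letting $g\downarrow H_k(q)$ gives \eqref{eq:C}.
\qed
\end{proof}

\subsection{Proof of Lemma \ref{lem:crit}}
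\begin{proof}
We use the horizontal stretching of \cite{DLLQ22}. For $x_j\in\F_{t_j}$ and $\alpha\in(0,1)$, define $x_j^\alpha(h)=x_j(h/(1-\alpha))+\alpha t_j$ on $[0,1)$. It lies in $\F_{t_j}$. By \eqref{eq:W} and the lower bound on quantiles in Lemma~\ref{lem:fill}, for every $x_{-j}$,
\begin{align*}
W_j(x_j^\alpha,x_{-j})&\ge(1-\alpha)\int_0^1v_j\big((1-\alpha)h+y_{-j}(x_j(h)+0)\big)\,dh\\
&\ge(1-\alpha)B_j(x_j,x_{-j}).
\end{align*}
Letting $\alpha\to0$ in \eqref{eq:star} and using independence, we obtain
\[
\E r_j\ \ge\ \sup_{x_j'}\E B_j(x_j',X_{-j})\ \ge\ \E B_j(X)\ \ge\ \E r_j .
\]
So equality holds throughout, which gives the first two claims.

Since $\Gamma$ has a compact graph, it has a Borel selection $u$. Redefine $u$ to be $B=(B_1,\dots,B_m)$ on the Borel set $\{x:B(x)\in\Gamma(x)\}$, which contains $X$ almost surely. Then $u(X)=r$ almost surely, and $u_j\le B_j$ everywhere. So no deviation is profitable.
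\qed
\end{proof}

\section{Missing Proofs in Section \ref{sec:convex}}

\subsection{Proof of Proposition \ref{prop:split}}
\begin{proof}
Put $a_j=\rho_j/\lambda_j$. This function is positive, non-increasing and integrable on $(0,1)$.

\emph{Existence.} Cut $[0,1]$ into $N$ equal cells and process them from right to left. Give each cell to a designer whose $\phi_j$ is largest at its right endpoint, and call the result $\pi^N$. Since $|(\phi_j^N)'|\le a_j$, the functions $\phi^N_j$ are equicontinuous. Hence $\sum_j\pi_j^N(\max_k\phi_k^N-\phi_j^N)\to0$ uniformly.

Let $\pi$ be a weak$^*$ limit of a subsequence of $\pi^N$ in $L^\infty$. Along it, $\phi_j^N\to\phi_j$ pointwise and therefore uniformly. So $\int_0^1\sum_j\pi_j(\max_k\phi_k-\phi_j)=0$, and $\pi$ is a $\lambda$-split.

\emph{Uniqueness.} Let $\pi$ and $\tilde\pi$ be $\lambda$-splits and put $d_j=\phi_j-\tilde\phi_j$. Then $d_j'=a_j(\pi_j-\tilde\pi_j)$. Each split is supported on the maximizers of its own functions, so almost everywhere
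\[
\sum_j\frac{d_jd_j'}{a_j}=\sum_j(\pi_j-\tilde\pi_j)\phi_j+\sum_j(\tilde\pi_j-\pi_j)\tilde\phi_j\ge0 .
\]
Each $1/a_j$ is non-decreasing. By the product rule, $V=\sum_jd_j^2/a_j$ is therefore non-decreasing on $(0,1)$. Also $|d_j(q)|\le(1-q)a_j(q)$, so $V(q)\le(1-q)^2\sum_ja_j(q)\to0$ as $q\to1$. Hence $V=0$, and $\pi=\tilde\pi$ almost everywhere.

\emph{Structure.} Suppose $A(q_0)=\{j\}$. Since $A(1)=[m]$, there is a first $q_1>q_0$ at which $A(q_1)$ contains some $k\ne j$. On $[q_0,q_1)$ we have $\pi_j=1$ almost everywhere, so $\phi_j$ is constant there. Then $\phi_k(q_0)\ge\phi_k(q_1)\ge\phi_j(q_1)=\phi_j(q_0)$, a contradiction. So $|A(q)|\ge2$.

Two absolutely continuous functions have equal derivatives almost everywhere on the set where they agree. Hence $a_j(1-\pi_j)=-P_\lambda'$ for $j\in A(q)$ and almost every $q$. Together with $\sum_{j\in A(q)}\pi_j=1$, this gives \eqref{eq:shares}.
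\qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}
\begin{proof}
\emph{Step 1: a split that meets the budgets generates an equilibrium.}
Here the values need only be convex. Let $\pi$ be a $\lambda$-split with $C_j(\lambda)=t_j$ for all $j$, and put $x=x^\lambda$. The function $P_\lambda$ is continuous and non-increasing, with $P_\lambda(1)=0$. So $H$ satisfies \eqref{eq:C}, and the market prize is $P=P_\lambda$.

Let designer $j$ deviate to $x_j'$, with inverse $y'$. Substitute $g=q-H_j(q)$ in \eqref{eq:B} and apply the tangent inequality at $q$:
\begin{align*}
K_j-B_j(x_j',x_{-j})&\ge\int_0^1v_j\big(q-H_j(q)+y'(P(q))\big)(1-\pi_j(q))\,dq\\
&\ge K_j-R_j(H)-\int_0^1\rho_j(1-\pi_j)\big(y'\circ P-H_j\big).
\end{align*}
We show that the last integral is at most zero. For $s\ge0$, the set $\{q\in[0,1]:P(q)\le s\}$ is an interval $[q_s,1]$. The integral of $\rho_j(1-\pi_j)$ over it equals $\lambda_j\phi_j(q_s)\le\lambda_js$. By Fubini's theorem,
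\[
\int_0^1\rho_j(1-\pi_j)\,y'\circ P=\int_0^1\Big(\int_{\{P\le x_j'(h)\}}\rho_j(1-\pi_j)\Big)dh\le\lambda_j\int_0^1x_j'\le\lambda_jt_j .
\]
On the other hand,
\begin{equation}\label{eq:lambda}
\int_0^1\rho_j(1-\pi_j)H_j=\lambda_j\int_0^1\phi_j\pi_j=\lambda_jC_j(\lambda)=\lambda_jt_j .
\end{equation}
Hence $B_j(x_j',x_{-j})\le R_j(H)$, and $x$ is an equilibrium by Lemma~\ref{lem:crit}.

\medskip
In Steps 2 and 3 the values are strictly convex.

\emph{Step 2: every equilibrium is pure.}
Let $X$ be an equilibrium and fix $j$. For a non-increasing, left-continuous, integrable $y\ge0$ on $(0,\infty)$, with the convention $y(0)=1$, define
\[
\Lambda(y)=\E\int_0^1v_j\big(g+y(X_{-j}(g))\big)\,dg .
\]
This functional is convex. Replacing $y$ by $\min(y,1)$ does not change it and does not raise $\int y$, so we may ignore the constraint $y\le1$. By Lemma~\ref{lem:crit} and \eqref{eq:B}, almost every realization of $y_j$ minimizes $\Lambda$ subject to $\int y\le t_j$.

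The minimum is positive. Otherwise $j$ obtains almost all contestants with probability one, and any $k\ne j$ receives zero. But by \eqref{eq:W}, the strategy $(t_k/\alpha)\mathbf 1_{[0,\alpha)}$ guarantees $k$ at least $\alpha v_k(\alpha+T\alpha/t_k)$, which is positive for small $\alpha$.

If $\Lambda(y)>0$, then for some $N$ the conditions $g+y(X_{-j}(g))<1$ and $0<X_{-j}(g)\le N$ hold together on a set of positive measure. As $v_j$ is strictly decreasing on $[0,1]$,
\begin{equation}\label{eq:nonsat}
\Lambda(y+\alpha\mathbf 1_{(0,N]})<\Lambda(y)\qquad\text{for every }\alpha>0 .
\end{equation}
So every minimizer has $\int y=t_j$.

Let $y$ and $\tilde y$ be two minimizers. Their average is feasible. Moreover, $v_j(\frac{a+b}2)<\frac12(v_j(a)+v_j(b))$ whenever $a\ne b$ and $\min(a,b)<1$. Hence, almost surely and for almost every $g$, the numbers $g+y(X_{-j}(g))$ and $g+\tilde y(X_{-j}(g))$ are either equal or both at least $1$. It follows that $\Lambda(\min(y,\tilde y))=\Lambda(y)$. So $\min(y,\tilde y)$ is a minimizer and has integral $t_j$. This forces $y=\tilde y$, and $X_j$ is deterministic.

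\emph{Step 3: every pure equilibrium comes from a split.}
Let $x$ be a pure equilibrium. By Lemma~\ref{lem:crit} there is $H\in\Eq(x)$ with $R_j(H)=B_j(x)$ for all $j$. Fix $j$. The measure $\omega_j$ has full support in $[0,1]$, so $H_j$ coincides with the pointwise largest behavior, which is obtained by breaking ties in favor of $j$. By Lemma~\ref{lem:fill}, the rival slot $g$ therefore goes to the quantile $\gamma(g)=g+y_j(x_{-j}(g))$. Since $\rho_j=0$ on $[1,\infty)$, for $s\ge0$ we have
\[
\Psi(s):=\int_{\{g:\,x_{-j}(g)\le s\}}\rho_j(\gamma(g))\,dg=\int_{\{q\in[0,1]:\,P(q)\le s\}}\rho_j(1-\pi_j)\,dq .
\]
Slots with $x_{-j}(g)=0$ have $\gamma(g)\ge1$ and contribute nothing. In particular $\Psi(0)=0$.

The convex program of Step 2 has one linear constraint, which $y=0$ satisfies strictly. So there is $\lambda_j\ge0$ such that $y_j$ minimizes $\Lambda(y)+\lambda_j\int y$ without the budget constraint. By \eqref{eq:nonsat}, $\lambda_j>0$.

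We differentiate at $\alpha=0$ along two families with $\alpha\ge0$. The difference quotients are dominated by the integrable function $\rho_j(g)$. Since $\gamma$ is strictly increasing, it meets the kinks of $v_j$ for only countably many $g$. The family $y_j+\alpha\mathbf 1_{(0,s]}$ gives
\[
\Psi(s)\le\lambda_js\qquad\text{for all }s\ge0.
\]
The family $(1-\alpha)y_j$, together with Fubini's theorem, gives
\[
\lambda_j\int_0^1x_j(h)\,dh\le\int_0^1\rho_j(\gamma(g))\,y_j(x_{-j}(g))\,dg=\int_0^1\Psi(x_j(h))\,dh .
\]
Hence $\Psi(x_j(h))=\lambda_jx_j(h)$ for almost every $h$.

Define $\phi_j$ from $\pi$ and $\lambda_j$ as in Definition~\ref{def:split}. For every $q$,
\[
\lambda_j\phi_j(q)\le\Psi(P(q))\le\lambda_jP(q).
\]
Both inequalities are equalities for $dH_j$-almost every $q$. The second is tight because $P(q)=x_j(H_j(q))$. The first is tight because ties favor $j$, so no rival slot with prize $P(q)$ is filled before $q$.

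Since $\sum_j\pi_j=1$, it follows that $P=\max_j\phi_j$ almost everywhere, and on all of $[0,1)$ by right-continuity. Thus $\pi$ is a $\lambda$-split and $P(1-0)=0$. All slots with a positive prize are therefore filled. Hence $x=x^\lambda$ and $C_j(\lambda)=\int x_j=t_j$.

The function $P_\lambda$ is strictly decreasing by \eqref{eq:shares}. So there are no ties, and $x^\lambda$ determines $H$. It then determines $\lambda$ through \eqref{eq:lambda}. With Steps 1 and 2, this proves the second statement.

\emph{Step 4: existence for convex values.}
For $\alpha>0$, the values $v_j+\alpha(1-q)_+^2$ are strictly convex. By Theorem~\ref{thm:exist} and Step 2 they have a pure equilibrium $x^\alpha$, with behavior $H^\alpha$. By Lemma~\ref{lem:closed}, along some sequence $\alpha\to0$ we have $(x^\alpha,H^\alpha)\to(x,H)$ with $H\in\Eq(x)$. The perturbation changes payoffs by at most $\alpha$. So for every $x_j'$,
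\[
R_j(H)=\lim R_j(H^\alpha)\ge\liminf W_j(x_j',x^\alpha_{-j})\ge W_j(x_j',x_{-j}).
\]
By Lemma~\ref{lem:crit}, $x$ is a pure equilibrium.
\qed
\end{proof}

\section{Missing Proofs in Section \ref{sec:common}}

\subsection{Proof of Theorem \ref{thm:common}}
\begin{proof}
\emph{Sufficiency.} Let $v$ be convex or a threshold. Apply Lemma~\ref{lem:guar} with $S=\{j\}$ and with $S=-j$. Designer $j$ receives at least $p_jK$ at $x^*$, and at most $p_jK$ after any deviation. So $x^*$ is an equilibrium.

\emph{Coarse correlated equilibria.} Let $v$ be strictly convex and let $(X,r)$ satisfy \eqref{eq:star}. Then $\E r_j\ge\E W_j(x_j^*,X_{-j})\ge p_jK$, and $\sum_jr_j=K$. So $W_j(x_j^*,X_{-j})=p_jK$ almost surely. By Lemma~\ref{lem:guar}, the merged list $X_{-j}$ equals $x_{-j}^*$ for every $j$. The merged lists determine the profile, because
\begin{equation}\label{eq:recover}
y_j=\frac1{m-1}\sum_ky_{-k}-y_{-j}.
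\end{equation}
Hence $X=x^*$ almost surely.

\emph{Necessity.} Let $v$ be arbitrary and let $x$ be a pure equilibrium with payoffs $U_j$. We show that $x=x^*$ and that $v$ is convex or a threshold.

\emph{Step 1: a family of deviations.} Fix $j$, write $p=p_j$, and put $\zeta(q)=x_{-j}((1-p)q)$. This function has bounded support and $\int_0^\infty\zeta\le T$. Let $Y$ be a smooth increasing bijection of $[0,\infty)$ with $Y'>0$. Let designer $j$ offer the prize $\zeta(q)$ in her slot $Y(q)$, discarding the slots beyond $1$. This costs at most $\int_0^\infty\zeta Y'$.

Filling her slot $Y(q)$ alongside the rival slot $(1-p)q$ respects \eqref{eq:C}. Under this behavior, that rival slot goes to the quantile $(1-p)q+Y(q)$. So Lemma~\ref{lem:crit} gives
\begin{equation}\label{eq:dev}
U_j\ge K-(1-p)\int_0^\infty v\big((1-p)q+Y(q)\big)\,dq\qquad\text{whenever }\int_0^\infty\zeta Y'\le pT .
\end{equation}
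The choice $Y(q)=pq$ gives $U_j\ge p_jK$. This holds for all $j$ and the payoffs sum to $K$, so $U_j=p_jK$. If $\int\zeta<T$, then $Y(q)=p'q$ is affordable for some $p'>p$ and gives $U_j>pK$. Hence $\int\zeta=T$.

\emph{Step 2: the two variations.} Let $\varphi\in C_c^\infty((0,\infty))$ satisfy $\int\zeta\varphi'=0$. For small $|\alpha|$, the function $Y(q)=pq+\alpha\varphi(q)$ is admissible in \eqref{eq:dev}. So
\[
F(\alpha)=\int_0^\infty v(q+\alpha\varphi(q))\,dq
\]
has a local minimum at $\alpha=0$.

Put $\psi_\alpha(q)=q+\alpha\varphi(q)$. By Fubini's theorem, $F(\alpha)=\int\psi_\alpha^{-1}\,d\omega$. Uniformly in $s$,
\[
\psi_\alpha^{-1}(s)=s-\alpha\varphi(s)+\tfrac12\alpha^2(\varphi^2)'(s)+O(\alpha^3).
\]
Therefore
\[
\int\varphi\,d\omega=0\qquad\text{and}\qquad\int(\varphi^2)'\,d\omega\ge0 .
\]

\emph{Step 3: the prizes are proportional to $v$.} We have $\int\varphi\,d\omega=\int v\varphi'$. By Step 2, the linear functional $\varphi\mapsto\int v\varphi'$ vanishes on the kernel of $\varphi\mapsto\int\zeta\varphi'$. So it is a multiple $\kappa$ of the latter, and $v-\kappa\zeta$ is almost everywhere constant on $(0,\infty)$. The constant is zero because both functions have bounded support. Integrating gives $\kappa=K/T$.

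Thus $\zeta=cv$, that is, $x_{-j}=x_{-j}^*$. This holds for every $j$, so $x=x^*$ by \eqref{eq:recover}. The two functionals have the same kernel, and Step 2 now reads: for all $\varphi\in C_c^\infty((0,\infty))$,
\begin{equation}\label{eq:second}
\int\varphi\,d\omega=0\quad\Longrightarrow\quad\int(\varphi^2)'\,d\omega\ge0 .
\end{equation}

\emph{Step 4: $v$ is convex or a threshold.} Suppose $v$ is not a threshold. Then the support of $\omega$ contains at least two points of $(0,\infty)$. Fix $s_0>0$. We can choose $\chi\in C_c^\infty((0,\infty))$ with $\int\chi\,d\omega=1$ and $s_0\notin\supp\chi$. Let $I\subset(0,\infty)$ be an open interval around $s_0$ that is disjoint from $\supp\chi$, and put $b=|\int(\chi^2)'\,d\omega|$.

Let $J\subseteq I$ be an open interval and $\varphi\in C_c^\infty(J)$. Apply \eqref{eq:second} to $\varphi-(\int\varphi\,d\omega)\chi$. The two terms have disjoint supports, so by the Cauchy--Schwarz inequality,
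\[
-\int(\varphi^2)'\,d\omega\le b\Big(\int\varphi\,d\omega\Big)^2\le b\,\omega(J)\int\varphi^2\,d\omega .
\]
Every non-negative $f\in C_c^\infty(J)$ is a $C^1$-limit of such squares. Indeed, if $\xi\in C_c^\infty(J)$ equals $1$ on $\supp f$, then $f+\alpha\xi^2=(\xi\sqrt{f+\alpha})^2$ for $\alpha>0$. Hence, in the sense of distributions,
\begin{equation}\label{eq:local}
\omega'\le b\,\omega(J)\,\omega\qquad\text{on }J .
\end{equation}

With $J=I$, this says that $e^{-b\omega(I)s}\omega$ has a non-positive derivative on $I$. It is therefore given by a non-increasing function, and $\omega$ has no atom in $I$. So for any $\alpha>0$ we can cover $I$ by open intervals $J\subseteq I$ with $\omega(J)\le\alpha$. By \eqref{eq:local} and a partition of unity, $\omega'\le b\alpha\omega$ on $I$. Letting $\alpha\to0$ gives $\omega'\le0$ on $I$.

As $s_0$ was arbitrary, $v''=-\omega'\ge0$ on $(0,\infty)$. Since $v$ is right-continuous, it is convex on $[0,\infty)$.
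\qed
\end{proof}

\section{Missing Proofs in Section \ref{sec:large}}

\subsection{Proof of Theorem \ref{thm:large}}
\begin{proof}
Scale money so that $T=1$. Put $\beta_j=U_j/t_j$. Let $Q(s)=\sum_jy_j(s)$ be the random mass of slots with prize at least $s>0$.

Designer $j$ can deviate to the prize $s$ on a mass $t_j/s$ of slots. By \eqref{eq:W} and \eqref{eq:star},
\begin{equation}\label{eq:posted}
\E\,v_j\big(Q(s)+p/s\big)\le\beta_js .
\end{equation}
If $t_j/s>1$ the deviation is not available, but then the left side is zero.

We first bound $\hat P=\max_jv_j/\beta_j$. Since $Q(s)\le1/s$, inequality \eqref{eq:posted} at $s=4L$ gives $v_j(\frac1{2L})\le4L\beta_j$. Also $K_j\le\frac{v_j(0)}{2L}+v_j(\frac1{2L})$, so $v_j(\frac1{2L})\ge K_j/2$. Hence $\beta_j\ge K_j/(8L)>0$ and $\hat P\le8L^2$.

The variables $y_j(s)\in[0,t_j/s]$ are independent, so the variance of $Q(s)$ is at most $p/s^2$. Put $\bar Q=\E Q$. By Chebyshev's inequality, $Q(s)\le\bar Q(s)+\delta/s$ with probability at least $1-\delta$. Since $p\le\delta$, inequality \eqref{eq:posted} yields
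\[
(1-\delta)\,\hat P\big(\bar Q(s)+2\delta/s\big)\le s .
\]
So $D(s)=|\{q:(1-\delta)\hat P(q)>s\}|$ is at most $\bar Q(s)+2\delta/s$. It is also at most $1$, and it vanishes for $s\ge8L^2$. Moreover $\E|Q(s)-\bar Q(s)|\le\sqrt p/s\le\delta/s$. Computing the area between two non-increasing functions level by level, we get
\[
\E\int_0^1\big((1-\delta)\hat P-P\big)_+=\int_0^{8L^2}\E\big(D(s)-Q(s)\big)_+ds\le\int_0^{8L^2}\min\Big(1,\frac{3\delta}s\Big)ds=\eta .
\]
Since $\int P\le1$, this gives $\int\hat P\le(1+\eta)/(1-\delta)=1+\epsilon$. It also gives
\[
\E\int_0^1(\hat P-P)_+\le\eta+\delta(1+\epsilon)=\epsilon .
\]

For every cumulative behavior $H'$,
\[
\sum_j\frac{p_jR_j(H')}{U_j}=\int_0^1\sum_j\pi_j'\frac{v_j}{\beta_j}\le\int_0^1\hat P\le1+\epsilon .
\]
Averaging this over the equilibrium behavior, where the left side has mean $1$, gives $\int\hat P\ge1$. Thus $\int P\le\int\hat P$, and so $\E\int|P-\hat P|\le2\E\int(\hat P-P)_+\le2\epsilon$.

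For a common value, $\hat P$ is a multiple of $v$ with integral in $[1,1+\epsilon]$. Hence $\int|\hat P-cv|\le\epsilon$, which gives the last claim.
\qed
\end{proof}

\section{Missing Proofs in Section \ref{sec:finite}}

\subsection{Proof of Theorem \ref{thm:finite}}
\begin{proof}
\emph{Statement 1.} Let $X^n$ be the random profile of the $\epsilon_n$-equilibrium and $r^n\in\Gamma(X^n)$ its payoff vector. The graph of $\Gamma$ is compact, so along a subsequence $(X^n,r^n)$ converges in law to some $(X,r)$ with $r\in\Gamma(X)$. The components of $X$ are independent. For $x_j'\in\F_{t_j}$, the strategy $(x_j')^{[n]}$ is available in $\G_n$ and converges to $x_j'$. Since $W_j$ is bounded and lower semicontinuous,
\[
\E r_j=\lim\E r_j^n\ge\liminf\Big(\E W_j\big((x_j')^{[n]},X^n_{-j}\big)-\epsilon_n\Big)\ge\E W_j(x_j',X_{-j}).
\]
Now apply Lemma~\ref{lem:crit}.

\emph{Rounding.} Let $x$ be a pure equilibrium of $\G$ with $W_j(x)=B_j(x)$ for all $j$. Let $x^{[n]}$ be the profile in which every strategy is rounded. By Lemma~\ref{lem:closed}, compactness of $\F_{t_j}$ and Lemma~\ref{lem:crit},
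\[
\limsup_n\,\sup_{x_j'}B_j(x_j',x^{[n]}_{-j})\le\sup_{x_j'}B_j(x_j',x_{-j})=W_j(x)\le\liminf_nW_j(x^{[n]}).
\]
So $x^{[n]}$ is an $\epsilon_n$-equilibrium of $\G_n$ with $\epsilon_n\to0$, under any selection.

\emph{Statement 2.} For strictly convex values, the equilibria $x^\lambda$ have no ties, so the rounding argument applies. For convex values, apply it to $v_j+\alpha(1-q)_+^2$. For all large $n$ this gives a pure $2\alpha$-equilibrium for the values $v_j$. Let $\alpha$ tend to zero slowly with $n$.

\emph{Statement 3.} If $v$ is convex or a threshold, Lemma~\ref{lem:guar} gives $W_j(x^*)=B_j(x^*)=p_jK$, and the stated prizes are the rounding of $x^*$.

Suppose pure $\epsilon_n$-equilibria exist along some sequence with $n\to\infty$ and $\epsilon_n\to0$. A weak limit of point masses is a point mass, so Statement 1 yields a pure equilibrium of $\G$. By Theorem~\ref{thm:common}, $v$ is then convex or a threshold.

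Finally, let $v$ be strictly convex. By Statement 1 and Theorem~\ref{thm:common}, every subsequence of a sequence of equilibria has a further subsequence that converges to $x^*$. So the whole sequence converges to $x^*$.
\qed
\end{proof}

\end{document}
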